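# Shape theorems for an infection with unequal jump rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put independent Poisson numbers of $A$-particles, with mean $\mu$, on the sites of $\mathbb Z^d$, and add finitely many (at least one) $B$-particles at non-random sites. The particles perform independent continuous time simple random walks, with jump rate $D_A>0$ or $D_B>0$ according to their type. An $A$-particle becomes a $B$-particle as soon as it shares a site with one. Let $B(t)$ be the union of the unit cubes centered at the sites visited by $B$-particles up to time $t$. Kesten and Sidoravicius showed that $B(t)/t$ has a non-random limit when $D_A=D_B$. We treat unequal rates in dimensions $d\ge2$. For $D_B\ge D_A$ and large $\mu$ we find a convex set which describes $B(t)/t$ up to a relative error $e^{-c\mu}$. This set is the exact limit shape of the remanent version of the model, for which we prove a shape theorem at every density. For arbitrary rates and small $\mu$ we show that $B(t)/t$ is nearly a Euclidean ball, and we compute its radius to second order.

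## 1. Introduction

We consider the model of the abstract, and think of the $B$-particles as infected and of the $A$-particles as susceptible. For $D_A=D_B$, Kesten and Sidoravicius proved that $B(t)$ grows linearly [KSa] and that $B(t)/t$ converges to a non-random convex set [KSb]. With equal rates the infection does not affect the motion, so an earlier infection can only help. With unequal rates this monotonicity is lost.

The best general result for $D_A\ne D_B$ is that the growth is linear. The upper bound is in [KSa] and the lower bound is due to Dauvergne and Sly [DS]. These two bounds have unrelated constants. Our aim is to bring them together. We do so at both ends of the range of densities, beginning with high density.

**Theorem 1.** *Let $d\ge2$ and $D_B\ge D_A$. There is a $c>0$ such that for every sufficiently large $\mu$, almost surely*
$$(1-e^{-c\mu})B_0\subset \tfrac1tB(t)\subset(1+t^{-1/25})B_0\quad\text{for all large }t. \tag{1.1}$$
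*Here $B_0$ is the non-random convex set of Theorem 2.*

The set $B_0$ comes from the *remanent process*, which Bérard and Ramírez [BR] introduced and studied for $d=1$. In that process a site which has been visited by a $B$-particle stays contaminated forever, and an $A$-particle becomes a $B$-particle when it is on a contaminated site. Let $B^{re}(t)$ be the analogue of $B(t)$.

**Theorem 2.** *Let $d\ge1$, $D_B\ge D_A$ and $\mu>0$. There is a non-random compact convex set $B_0$, which has the symmetries of $\mathbb Z^d$ and contains the origin in its interior, such that almost surely*
$$(1-t^{-1/25})B_0\subset\tfrac1tB^{re}(t)\subset(1+t^{-1/25})B_0\quad\text{for all large }t.$$

At low density we allow any rates, and the shape is explicit. Let $D=D_A+D_B$, and let $\gamma_d$ be the probability that simple random walk never returns to its starting point. Define
$$\beta=\begin{cases}\pi D\mu/\log(1/\mu),&d=2,\\ \gamma_dD\mu,&d\ge3,\end{cases}\qquad \xi=\Big(\frac{D_B}{d\beta}\Big)^{1/2},\qquad N=\mu\xi^d,\qquad L=\log N .$$
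Roughly, an isolated $B$-particle infects at rate $\beta$ and travels a distance $\xi$ between infections, and there are $N$ particles within that distance. Up to bounded terms, $L$ equals $\log\log(1/\mu)$ if $d=2$, and $(d/2-1)\log(1/\mu)$ if $d\ge3$.

**Theorem 3.** *Let $d\ge2$ and $D_A,D_B>0$. There is a $C<\infty$ such that for every sufficiently small $\mu$, with*
$$V_\pm=\Big(\frac{2D_B\beta}{d}\Big)^{1/2}\Big(1-\frac{\pi^2}{2L^2}\pm\frac{C\log L}{L^3}\Big),$$
*almost surely*
$$\{|x|\le V_-\}\subset\tfrac1tB(t)\subset\{|x|\le V_+\}\quad\text{for all large }t. \tag{1.2}$$
*Moreover, for all large $t$ there is no $A$-particle in $\{|x|\le V_-t\}$ at time $t$.*

**Remark 1.** These results fall short of an exact shape theorem for the original model. At a fixed $\mu$ a small gap remains in (1.1) and (1.2), and we do not prove that $B(t)/t$ converges when $D_A\ne D_B$.

**Remark 2.** For $D_A=D_B$, Theorem 3 shows that the limit shape of [KSb] becomes round as $\mu\to0$. An upper bound of order $\sqrt\mu$ for the speed appears in [GN], with a constant stated to be independent of $D_A$. For $d\ge3$, Theorem 3 agrees with that order but not with that independence, because $A$-particles jump onto a $B$-particle at a rate proportional to $\mu D_A$. We do not use [GN].

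The case $D_A=0$ is the frog model, which is monotone. Its shape theorem is in [AMP] and [RS], and [FK] studies the order of its speed at low density. For speeds in other non-monotone systems see [MP] and [BCC]. The term $\pi^2/(2L^2)$ is the correction predicted by Brunet and Derrida [BD] for fronts made of finitely many particles. It was proved for branching random walks with selection in [BG], and for the one-dimensional noisy Fisher–KPP equation in [MMQ].

Theorem 2 uses the fact that for $D_B\ge D_A$ the remanent process is a first-passage problem in a time dependent environment. We prove concentration by a martingale method, as in [Kb], and pass from half-spaces to points by a convex hull argument, as in [A]. The original process differs from the remanent one only because a site can become vacant. For Theorem 1 we show that vacancies are rare however the infection has affected the motion, and that the front recovers from them.

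For the outer bound in Theorem 3 we show that a fast line of descent must make many unlikely climbs above a straight line, an idea taken from [BG]. For the inner bound we follow a weighted count of $B$-particles, built from the function $e^{vy}\sin\omega y$ of [Ka] and [BD]. The difficulty is that the earlier infection may have used up the $A$-particles ahead of the front. We show that this would have put many $B$-particles ahead of the front as well. This argument takes the place of monotonicity. In all three proofs we treat the particles not yet infected as a Poisson process, following [S] and [DS].

Throughout, $|x|$ is the Euclidean norm. $K,K_1,\dots$ are positive finite constants whose values may change, while each $C_i$ keeps its value. Unless stated otherwise, constants depend only on $d,D_A,D_B$. We write a.s. for almost surely.

## 2. The construction and a result from [KSa]

Let $\Pi$ be a Poisson process of pairs $(w,z)$ with intensity $\nu=\mu\sum_xP^A_x\otimes P^B_0$. Here $P^A_x$ and $P^B_x$ are the laws of the two random walks started at $x$. We refer to $\nu$-measure as *mass*. The measure $\nu$ is invariant under space and time shifts of $w$, and is reversible.

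Each point of $\Pi$ is a particle. It follows $w$ until its *switching time* $\theta$, when it first meets a $B$-particle. Put $\kappa=D_B/D_A$. For $t\ge\theta$ we may take its position to be either
$$\text{(I)}\ \ w(\theta+\kappa(t-\theta))\qquad\text{or}\qquad\text{(II)}\ \ w(\theta)+z(t-\theta).$$
By the strong Markov property both give the model of the abstract. We use (I) in Sections 3 and 4, and (II) in Sections 5 and 6. There are a.s. finitely many $B$-particles at each time [KSa]. We shall also need Theorem 2 of [KSa].

**Theorem A.** *If $D_A=D_B$ and $\mu>0$, there is a $c>0$ such that for each $q$ we have $P\{[-ct,ct]^d\subset B(t)\}\ge1-t^{-q}$ for all large $t$.*

Once the motion of the $B$-particles is given, the above rule assigns a switching time and a *trajectory* to every pair, whether or not it belongs to $\Pi$. Let $\mathcal H_t$ be the set of all pairs with switching time at most $t$. Let $\mathcal F_t$ be generated by the histories during $[0,t]$ of the particles which have type $B$ at time $t$. Let $\mathcal F_t^+$ include their future paths as well.

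**Lemma 1.** *Let $\tau$ be a finite stopping time.*

*(i) Given $\mathcal F_\tau$, the set $\Pi\setminus\mathcal H_\tau$ is a Poisson process with intensity $\nu$ on the complement of $\mathcal H_\tau$. The $B$-particles continue as independent random walks, independently of it.*

*(ii) Choose a time $t\ge\tau$ and a property of trajectories on $[0,t]$ (positions and types), both $\mathcal F^+_\tau$-measurably. Let $\mathcal J$ be the set of pairs outside $\mathcal H_\tau$ whose trajectory has this property, and assume that it has finite mass. Then*
$$E\big\{2^{-|\Pi\cap\mathcal J|}e^{\nu(\mathcal J)/2}\,\big|\,\mathcal F^+_\tau\big\}\le1. \tag{2.1}$$
*This also holds without conditioning when $\mathcal H_\tau$ is replaced by $\emptyset$.*

*Proof.* Condition on the paths of the initial $B$-particles. For a finite set $\phi$ of pairs, let $\mathcal H(\phi)$ be the set $\mathcal H_\tau$ of the system in which $\Pi$ is replaced by $\phi$. A particle has no influence before it switches. Therefore $\Pi\cap\mathcal H_\tau=\phi$ if and only if $\Pi\cap\mathcal H(\phi)=\phi$. By the multivariate Mecke formula, $\Pi\cap\mathcal H_\tau$ has density
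$$I[\phi\subset\mathcal H(\phi)]\,e^{-\nu(\mathcal H(\phi))}$$
with respect to $\sum_k\nu^{\otimes k}/k!$, and given $\Pi\cap\mathcal H_\tau$ the remaining points are Poisson. This density involves the trajectories only up to time $\tau$, so (i) follows.

By (i) at time $t$, the part of $\mathcal J$ outside $\mathcal H_t$ contributes a factor of conditional mean 1 to (2.1). So we may assume $\mathcal J\subset\mathcal H_t$. Whether a pair belongs to $\mathcal J$ is decided at its switching time, if we look at the whole pair. Modify the process by deleting each particle of $\mathcal J$ at its switching time with probability $1/2$.

The same computation, at time $t$, applies to the undeleted switched particles of the modified process. It gives the above density multiplied by $2^{-|\phi\cap\mathcal J|}e^{\nu(\mathcal J)/2}$. The two processes agree on $\mathcal F_\tau^+$, and integration gives (2.1). ∎

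## 3. A shape theorem for the remanent process

In this section and the next, $\kappa\ge1$ and $\bar\mu=\max(\mu,1)$. Constants may depend on $\min(\mu,1)$, but not otherwise on $\mu$.

A *ride* from $(y,t)$ to $(y',t')$ consists of a path $w$ of $\Pi$ and times $t\le a<a'$ with
$$w(a)=y,\qquad w(a')=y',\qquad t'=a+(a'-a)/\kappa .$$
A *chain* is a succession of rides, possibly empty. Let $T^{S,s}(F)$ be the earliest time at which a chain from $S\times\{s\}$ reaches the set $F$, and let $T=T^{0,0}$. A chain is *optimal* if it reaches each of its sites at the earliest possible time.

Suppose that only $y$ is contaminated at time $s$. In the resulting remanent process, $x$ is contaminated exactly at time $T^{y,s}(x)$. Indeed, the particles which carry the contamination to $x$ form a chain. Conversely, a particle with $\theta\le a$ reaches $w(a')$ no later than $a+(a'-a)/\kappa$, because $\kappa\geq1$. In particular, we may use chains in which the paths are distinct and each is boarded at the first opportunity. Note also that $T^{y,s}(y')\le s'$ implies $T^{y,s}\le T^{y',s'}$.

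Put $r=n^{1/20}$. We say that an event holds *w.h.p.* if for each $q$ there is a $K$ such that its probability is at least $1-n^{-q}$ whenever $n\ge K\bar\mu^{20}$.

**Lemma 2.** *There is a $C_1\ge1$ such that w.h.p., for all sites $x,y$ and all times $s$ and $a<a'$ of size at most $n^3$,*
$$\frac{|x-y|-r}{C_1\bar\mu}\le T^{y,s}(x)-s\le C_1(|x-y|+r), \tag{3.1}$$
*and every path of $\Pi$ which visits such a site at such a time satisfies*
$$|w(a')-w(a)|\le r+\varepsilon(a'-a),\qquad \varepsilon:=1/(100\kappa C_1). \tag{3.2}$$
*The first inequality in (3.1) holds for all $x$.*

*Proof.* By monotonicity in $s$ it suffices to treat integer $s$, with $r/2$ in place of $r$.

Give a ride the weight $e^{|y'-y|-\lambda(t'-t)}$. Consider the rides from $(y,t)$ which board at the first opportunity and end at a jump. Their expected total weight is at most
$$\Big(\mu+\frac{\mu D_A}{\lambda}\Big)\sum_{j\ge1}\Big(\frac{eD_B}{D_B+\lambda}\Big)^j,$$
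which is at most $1/2$ for $\lambda=C_1\bar\mu$ and $C_1$ large. By the Mecke formula the chains with distinct paths have expected total weight at most 2. Markov's inequality gives the first inequality in (3.1).

For the second, thin $\Pi$ to density $\min(\mu,1)$. The paths which are at $y$ at some integer time in $[s,s+r]$ have mass at least $\sqrt r/K$, so w.h.p. there is one. By the Mecke formula and Theorem A, the equal-rate infection started by this particle w.h.p. reaches every $x$ within time $K(|x-y|+r)$. Chains are at least as fast as this infection.

Finally, (3.2) is a standard large deviation estimate. ∎

Call $\Pi$ *regular* if (3.1) and (3.2) hold. A ride of an optimal chain then satisfies $(a'-a)/\kappa\le C_1(2r+\varepsilon(a'-a))$. Hence $a'-a\le3\kappa C_1r$, and
$$\text{each ride of an optimal chain covers a distance at most }2r. \tag{3.3}$$

The next lemma rests on the observation that the expected remaining time depends on the past almost only through the contaminated set. Let $m(F)$ be a median of $T(F)$.

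**Lemma 3.** *If $F$ contains a site within distance $n$ of the origin, then w.h.p. $|T(F)-m(F)|\le n^{0.6}$, uniformly in $F$.*

*Proof.* **Step 1.** Fix an integer $t\le3C_1n$ and put $S_t=\{x:T(x)\le t\}$. Let $S'_t$ be the set of sites within distance $6r$ of $S_t$. In this proof $\mathcal H_t$ is the set of paths with $T(w(a))\le a$ for some $a\le t$, and $\mathcal G_t$ is generated by $\Pi\cap\mathcal H_t$.

Replace $\Pi\cap\mathcal H_t$ by an independent Poisson process on $\mathcal H_t$. By the proof of Lemma 1(i), the result $\widetilde\Pi$ is a copy of $\Pi$ which is independent of $\mathcal G_t$. Write $\widetilde T$ for its passage times. We claim that if $\Pi$ and $\widetilde\Pi$ are regular and $T(F)>t$, then
$$\widetilde T^{S'_t,\,t}(F)\le T(F)\le\widetilde T^{S_t',\,t+7C_1r}(F). \tag{3.4}$$

First consider (3.4) without the tildes. The right inequality follows from (3.1). The left one holds because, by (3.3), the first site which an optimal chain reaches after time $t$ lies in $S'_t$.

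To insert the tildes, let $t_0\in[t,t+7C_1r]$. It suffices to show that, in either configuration, an optimal chain from $S'_t\times\{t_0\}$ needs no path of $\mathcal H_t$. Let $w$ be such a path, with $w(a_0)=y$ and $T(y)\le a_0\le t$. By (3.1), $S_t$ contains $y$ and all sites within $(t-a_0)/C_1-r$ of $y$. So (3.2) gives
$$\operatorname{dist}(w(a'),S_t)\le3r+\varepsilon(a'-t)\quad\text{for }a'\ge t .$$
If a ride on $w$ ends at $w(a')\notin S'_t$, then $\varepsilon(a'-t)>3r$. The ride arrives no earlier than
$$t_0+(a'-t_0)/\kappa\ge t_0+0.9(a'-t)/\kappa.$$
But by (3.1) that site is reached by time $t_0+3C_1\varepsilon(a'-t)=t_0+0.03(a'-t)/\kappa$. So the ride is not optimal, and (3.4) follows.

**Step 2.** Let $\Phi(S)=E\min(T^{S,0}(F),n^2)$ and $M_t=E\{\min(T(F),n^2)\mid\mathcal G_t\}$. W.h.p. the conditional probability, given $\mathcal G_t$, that $\Pi$ or $\widetilde\Pi$ is irregular is below $n^{-2}$. Therefore (3.4) and stationarity give, w.h.p.,
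$$|M_t-t-\Phi(S'_t)|\le Kr\quad\text{on }\{T(F)>t\}.$$
This is also true if $t-1<T(F)\le t$, since then $\Phi(S_t')=0$. After that time $M_t$ is constant.

By (3.1) and (3.3), $S_{t+1}$ lies within distance $4r$ of $S_t$. By (3.1) and stationarity, enlarging a set by $Kr$ lowers $\Phi$ by at most $K_1r$. So w.h.p. the martingale $M_t$ has increments bounded by $Kr$, and equals $T(F)$ after $3C_1n$ steps.

Since $M_t\le n^2$, truncating the increments at $Kr$ changes their conditional means by a negligible amount. Azuma's inequality now proves the lemma, because $r\sqrt n=n^{0.55}$. ∎

**Proposition 4.** *There is a compact convex set $B_0$ with the symmetries of $\mathbb Z^d$, which lies between the balls of radii $1/C_1$ and $C_1\bar\mu$, with the following property. For each $q$ there is a $K$ such that for $t\ge K\bar\mu^{30}$, with probability at least $1-t^{-q}$,*
$$T(x)\le t+t^{0.95}\ \text{ for all sites }x\in tB_0,\qquad T(x)>t\ \text{ for all sites }x\notin(t+t^{0.7})B_0 .$$

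*Proof.* By stationarity, Lemma 3 holds simultaneously for polynomially many starting sites, integer starting times and targets.

For a unit vector $u$ let $m_u(k)=m(\{x:x\cdot u\ge k\})$. Then, for $k+k'\ge K\bar\mu^{20}$,
$$|m_u(k+k')-m_u(k)-m_u(k')|\le K(k+k')^{0.6}.$$
For the upper bound on $m_u(k+k')$, restart at the first site reached in $\{x\cdot u\ge k\}$. For the lower bound, cut an optimal chain at its first site in that half-space. By (3.3) it overshoots by at most $2r$, and by (3.1) such an overshoot is worth a time at most $Kr$.

It follows that $m_u(k)/k$ has a limit $1/\lambda(u)$. Repeated doubling of $k$ gives
$$|m_u(k)-k/\lambda(u)|\le Kk^{0.6}\quad\text{for }k\ge K\bar\mu^{20}. \tag{3.5}$$
By (3.1), $1/C_1\le\lambda(u)\le C_1\bar\mu$. Define $B_0=\{x:x\cdot u\le\lambda(u)\text{ for all unit vectors }u\}$.

Let $n=3C_1\bar\mu t$. By (3.1), no site with $|x|>n$ is reached by time $t$. Any other site outside $(t+t^{0.7})B_0$ lies in a half-space $\{x\cdot u\ge(t+t^{0.7})\lambda(u)\}$. By (3.5) and Lemma 3, it is w.h.p. not reached before $t+t^{0.7}-Kn^{0.6}>t$. This proves the second assertion.

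For the first, let $s=t^{0.9}$ and $G=\{y:m(\{y\})\le s\}$. For each $u$, the half-space $\{x\cdot u\ge(s-s^{0.7})\lambda(u)\}$ is w.h.p. reached by time $s-s^{0.7}/2$. By Lemma 3 the site at which it is reached belongs to $G$. Hence the convex hull of $G$ contains $(s-s^{0.7})B_0$.

By Carathéodory's theorem, each $x\in tB_0$ is therefore a sum of at most $t/(s-s^{0.7})$ elements of $G$ and a remainder of length at most $K\bar\mu s$. Traverse these in turn. By Lemma 3 and (3.1), w.h.p.
$$T(x)\le t\,\frac{s+s^{0.7}}{s-s^{0.7}}+K\bar\mu s\le t+t^{0.95}.\qquad∎$$

*Proof of Theorem 2.* A site $x$ is contaminated by time $t$ if and only if $T^{b(s),s}(x)\le t$ for some initial particle $b$ and some $s\le t$. For large $t$ these $b(s)$ lie within $t^{2/3}$ of the origin, and $T^{b(s),s}\ge T^{b(s),0}$. Apply Proposition 4 from all these sites at integer $t$, and use the Borel–Cantelli lemma. ∎

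## 4. From the remanent to the original process

Now $d\ge2$ and $\mu$ is large. Under construction (I), successive infections in the original process form chains. Hence $B(t)\subset B^{re}(t)$, and the right inclusion in (1.1) holds.

Write $B_0=\{\|x\|\le v\}$, where $\|\cdot\|$ is a norm which gives the coordinate vectors length 1. By symmetry it lies between the $\ell^\infty$ and $\ell^1$ norms, and $1/C_1\le v\le C_1\mu$. Put
$$c_1=\min\Big(\frac1{2C_1},\frac1{30d^2}\Big),\qquad q=10(d+3).$$

Fix a target site $x^*$ and let
$$Y_t=-\min_b\|b(t)-x^*\|-c_1t,$$
where the minimum is over the $B$-particles. A stopping time $\tau$ is a *record time* if $Y_\tau\ge Y_s$ for all $s\le\tau$. At such a time let $b$ be a minimizing particle, $y=b(\tau)$ and $\rho=\|y-x^*\|$. The *depth* of a site $x$ is $\rho-\|x-x^*\|$. Then
$$\text{at time }\tau-u\text{ all $B$-particles had depth at most }-c_1u. \tag{4.1}$$

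An *edge* is a triple $(x,x',t)$ with $|x-x'|\le1$ and $t-\tau\in\{0,1,2,\dots\}$. A trajectory *uses* this edge if it goes from $x$ to $x'$ during $[t,t+1]$ with exactly $|x-x'|$ jumps. The edge is *open* if some particle uses it, and *closed* otherwise. If it is open and $x$ holds a $B$-particle at time $t$, then $x'$ holds one at time $t+1$.

**Lemma 5.** *Let $\Gamma$ be a finite $\mathcal F_\tau^+$-measurable set of edges with the following properties.*

*(a) $\nu\{w\notin\mathcal H_\tau,\ w(t)=x\}\ge\mu/K_1$ for each $(x,x',t)\in\Gamma$.*

*(b) Whatever stopping time is used for switching, a trajectory which has used an edge of $\Gamma$ goes on to use on average at most $K_1$ others.*

*Then, given $\mathcal F_\tau^+$, all edges of $\Gamma$ are closed with probability at most $\exp(-\mu|\Gamma|/K)$, where $K$ depends on $K_1$.*

*Proof.* Since $\kappa\ge1$,
$$P_0^B\{z(s)=x\}\ge K^{-1}P_0^A\{w(s)=x\}\quad\text{for all }s,x.$$
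For $x=0$ this follows from the local central limit theorem. For general $x$ use that both kernels are products of terms $e^{-u}I_j(u)$, and that the ratio of Bessel functions $I_j(u)/I_0(u)$ increases with $u$.

Apply this inequality at the switching time. By (a), whatever the $B$-particles do, the pairs outside $\mathcal H_\tau$ whose trajectory uses a given edge of $\Gamma$ have mass at least $\mu/K$. By (b), those which use some edge of $\Gamma$ have mass at least $\mu|\Gamma|/K$. Now apply (2.1). ∎

Condition (a) holds if
$$\rho\ge K,\qquad t-\tau\le\rho^2,\qquad x\text{ has depth at least }K-K_2\sqrt{t-\tau}. \tag{4.2}$$
Here $K_2$ is arbitrary, and $K,K_1$ depend on it. To see this, run $w$ backwards from $(x,t)$. With probability bounded below, its depth at time $\tau$ exceeds a given large constant. By (4.1) it then avoids all earlier $B$-particles with probability at least $1/2$.

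The next lemma gives slow but very reliable progress. It lets the front recover from any setback.

**Lemma 6.** *Let $\mu$ be large, let $\tau$ be a record time and let $K\le s\le\rho^2$. With conditional probability at least $1-s^{-q}$ given $\mathcal F_\tau$, some $B$-particle visits during $[\tau,\tau+s]$ a site $x$ with $|x-y|\le s$ and $\|x-x^*\|\le(\rho-2c_1s)^+$.*

*Proof.* **Step 1.** Consider the times $t_i=2^i\in[s^{1/2},s/2]$. The sum of $|b(\tau+t_i)-y|/\sqrt{t_i}$ is at most four times a sum of independent normalized increments, which have bounded exponential moments. So for large $K_3$, outside probability $s^{-q}/3$, at least half of the $i$ satisfy $|b(\tau+t_i)-y|\le K_3\sqrt{t_i}$. We condition on $\mathcal F_\tau^+$ and make one attempt for each such $i$.

Let $y_0=b(\tau+t_i)$. Let $y_1=x^*$ if $|x^*-y_0|\le s/(10d)$. Otherwise let $y_1$ be a site nearest to the point at distance $s/(10d)$ from $y_0$ in the direction of $x^*$. The site $y_1$ has the properties required of $x$, so we may assume $y_1\ne y_0$.

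Put $m=2\lceil|y_1-y_0|/(20d)\rceil$ and $e=(y_1-y_0)/m$, and let $e'$ be a unit vector orthogonal to $e$. Consider the oriented graph with vertices $(j,k)$, where $|k|\le\min(j,m-j)$ and $j+k$ is even, and with bonds from $(j,k)$ to $(j+1,k\pm1)$. Place $(j,k)$ at a site nearest to $y_0+je+ke'$ and at time $\tau+t_i+20d^2j$. Realize each bond by $20d^2$ consecutive edges, and call it open if all of these are open. An open path from $(0,0)$ to $(m,0)$ brings a $B$-particle to $y_1$ before time $\tau+s$.

**Step 2.** We have $|e|\ge5d$ unless $m=2$. Hence all these edges have depth at least $-K\sqrt{t_i}$, and (4.2) holds. Two edges of one attempt whose times differ by $u$ are at distance at least $u/K-K$. Since jump rates are bounded, (b) holds for every set of edges of one attempt.

We use the contour argument for oriented percolation (see [D]). If an attempt fails, a dual contour separates $(0,0)$ from $(m,0)$. If its length is $l$, it specifies at least $l/K$ closed bonds. There are at most $K^l$ contours of length $l$, and each lies within $Kl$ steps of one end of the graph. Choose a closed edge in each of these bonds. An edge belongs to boundedly many bonds, so we obtain at least $l/K$ distinct closed edges.

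By Lemma 5, an attempt fails through a contour of length $l$ with probability at most $K^le^{-\mu l/K}$. For large $\mu$, the contours longer than $\log^2s$ in all attempts together have probability at most $s^{-q}/3$.

**Step 3.** Suppose that all attempts fail through shorter contours. Then at least $(\log s)/K$ of these contours lie near the same end, first or last, of their graphs. These contours are separated in time by at least $s^{1/2}/4$, and they involve at most $K\log^3s$ edges.

A trajectory is at a prescribed site after time $u$ with probability at most $Ku^{-0.4}$. If it switches before $u-\sqrt u$, this follows from the local central limit theorem after the switch. Otherwise it ends, with overwhelming probability, within $u^{0.3}$ of $w(u-\sqrt u)$, and we apply that theorem to $w$.

So (b) holds for the union of these contours. By Lemma 5, summed over the choices of attempts and contours, the event of this step has probability at most $s^{K}e^{-\mu(\log s)/K}$. This is below $s^{-q}/3$ for large $\mu$. ∎

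For $\tau=0$ and large $s$ the restriction $s\le\rho^2$ is not needed, since $\mathcal H_0$ consists of the paths which start at finitely many sites. In particular every site is a.s. visited by a $B$-particle.

Let $\ell=\lceil e^{c_2\mu}\rceil$, with $c_2>0$ small, and $h=\big(v(1-\ell^{-0.03})-c_1\big)\ell$. For a record time $\tau$ let $\tau'=\inf\{t\ge\tau:Y_t\ge Y_\tau+h\}$. When finite, $\tau'$ is again a record time.

**Lemma 7.** *If $\mu$ is large, then $P\{\tau'-\tau>\ell\mid\mathcal F_\tau\}\le\ell^{-3}$ on $\{\rho\ge\ell^3\}$.*

*Proof.* Let $\mathcal R$ be the set of sites within distance $\ell^2$ of $y$ which have depth at least $c_1\ell^{0.9}$. Complete $\Pi\setminus\mathcal H_\tau$ to a copy $\widetilde\Pi$ of $\Pi$ by adding an independent Poisson process on $\mathcal H_\tau$. Put $u=\ell^{0.8}$. Each of the following events fails with conditional probability at most $\ell^{-4}$.

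1. By time $\tau+\ell^{0.9}$ a $B$-particle visits a site of depth at least $2c_1\ell^{0.9}$ within distance $\ell^{0.9}$ of $y$. This is Lemma 6.
2. No site of $\mathcal R$ is ever vacant during $[\tau,\tau+\ell]$. By Lemma 5 for the single edges $(x,x,t)$, this fails with probability at most $K\ell^{2d+1}e^{-\mu/K}$. This is where $c_2$ must be small.
3. No path of $\widetilde\Pi\cap\mathcal H_\tau$ visits $\mathcal R$ during $[\tau,\tau+\ell]$. By (4.1), such a path would cover a distance $(\ell^{0.9}+a)/K$ within time $\ell+a$ for some $a\ge0$.
4. For all $x\in\mathcal R$ and integers $0\le i\le\ell$, the chains of $\widetilde\Pi$ from $(x,\tau+i)$ reach all sites of $x+uB_0$ within time $u+u^{0.95}$, and do not leave $x+3uB_0$ during this time. This is Proposition 4.

Assume that all four events occur. By 2, a site of $\mathcal R$ which holds a $B$-particle at some time after $\tau$ continues to do so until $\tau+\ell$.

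Consider a ride of $\widetilde\Pi$ between sites of $\mathcal R$ which lies in this time interval and starts at a site holding a $B$-particle. By 3, its path belongs to a true particle with $\theta>\tau$. This particle has $\theta\le a$, so it visits $w(a')$ as a $B$-particle no later than the ride does. Thus the original process keeps up with all chains inside $\mathcal R$.

Start from the site given by 1, and apply 4 repeatedly in the direction of $x^*$. The chains stay in $\mathcal R$ because $3vu<c_1\ell^{0.9}$. Each application gains depth at least $vu-2d$, in time at most $u+u^{0.95}+1$. So depth $v\ell(1-\ell^{-0.03})$ is reached by time $\tau+\ell$, and $\tau'\le\tau+\ell$. ∎

*Proof of Theorem 1.* Fix a large $\mu$, and let $n=\|x^*\|$ be large. Put $\tau_0=0$ and $\tau_{k+1}=\tau_k'$, and let $\rho_k$ be the value of $\rho$ at $\tau_k$. Stop at the first $k$ with $\rho_k\le2n^{0.1}$. There are at most $n$ steps.

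Before we stop, Lemma 6 gives
$$P\{\tau_{k+1}-\tau_k>s\mid\mathcal F_{\tau_k}\}\le s^{-q}\quad\text{for }\ell^2\le s\le n^{0.1}.$$
Together with Lemma 7, this shows that $\min(\tau_{k+1}-\tau_k,n^{0.1})$ has conditional mean at most $\ell+1$. By Azuma's inequality, outside probability $O(n^{-d-2})$, every step lasts at most $n^{0.1}$ and $\tau_k\le k(\ell+1)+n^{0.9}$ for all $k$.

Also $kh+c_1\tau_k\le\rho_0$. Therefore the final $\tau_k$ satisfies
$$\tau_k\le\frac{n+o(n)}{h/(\ell+1)+c_1}\le\frac{n+o(n)}{v(1-2\ell^{-0.03})}.$$

Each step lowers $\rho$ by at most $h+1+c_1n^{0.1}$, so the final $\rho_k$ is at least $n^{0.1}$. Lemma 6 with $s=n^{0.2}$ then shows that $x^*$ itself is visited by time $\tau_k+n^{0.2}$, outside probability $n^{-d-2}$.

These probabilities are summable over $x^*$, and the finitely many exceptional sites are visited eventually. The left inclusion in (1.1) follows. ∎

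## 5. Low density: the outer bound

From now on $d\ge2$, the rates are arbitrary, $\mu$ is small, and we use construction (II). *We measure time in units of $1/\beta$ and length in units of $\xi$.* The sites form $\xi^{-1}\mathbb Z^d$, a unit cube holds about $N$ particles, and each coordinate of $z(t)$ has variance $t$. In these units the speeds in Theorem 3 are
$$\sqrt2\,\Big(1-\frac{\pi^2}{2L^2}+O\Big(\frac{\log L}{L^3}\Big)\Big). \tag{5.1}$$
Put $\epsilon=L^{-3}$ and $\delta=1/\lceil L^{12}\rceil$. As $\mu\to0$, both $\xi$ and $N$ exceed every power of $L$.

We use the following standard estimates, for $S=z$ or $S=w-w(0)$ and sites $x$:
$$P\{\sup_{s\le t}|S(s)|\ge a\}\le K\exp[-\min(a^2/t,\,a\xi)/K], \tag{5.2}$$
$$P\{S(t)=x\}\le K(\xi^2t)^{-d/2}, \tag{5.3}$$
$$P\{S(t)=x\}\ge K^{-1}(\xi^2t)^{-d/2}e^{-K|x|^2/t}\quad\text{if }t\ge1,\ |x|\le\xi t. \tag{5.4}$$

Let $b$ be a $B$-walk started at the origin. Let $m(dx,dt)$ be the expected mass of the paths $w$ which first meet $b$ at a space-time point in $(dx,dt)$, and let $R(t)=m(\mathbb R^d\times[0,t])$. The next lemma says that $m$ is close to the intensity of a Brownian particle which gives birth at rate 1.

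**Lemma 8.** *For $(\lambda,a)$ in a bounded subset of $\mathbb C^d\times\mathbb C$ with $\operatorname{Re}a-|\operatorname{Re}\lambda|^2/2\ge1/4$,*
$$\widehat m(\lambda,a):=\int e^{\lambda\cdot x-at}\,m(dx,dt)=\frac{1+O(\delta)}{a-\lambda\cdot\lambda/2}.$$
*Moreover $R(t)\ge t(1-K\delta)$ for $t\le1$, and $R(\delta)\le3\delta$.*

*Proof.* Let $g(t)=\int_0^tP\{b(s)=w(s)\}\,ds$, where $w(0)=0$. In the original units $b-w$ is a simple random walk with rate $D$. Its expected time at the origin up to time $s$ is $(\pi D)^{-1}\log s+O(1)$ if $d=2$, and $(\gamma_dD)^{-1}+O(s^{-1/2})$ if $d\ge3$. By the choice of $\beta$,
$$g(t)=\mu(1+O(\delta))\quad\text{for }\delta\le t\le1 .$$
Decompose the total time which all paths spend together with $b$ according to the first meeting. This gives $\mu t\le R(t)g(1)$ for $t\le1$, and $R(\delta)g(\delta)\le2\mu\delta$. The statements about $R$ follow.

Next, $Ee^{\lambda\cdot b(t)}=e^{t\psi}$ with $\psi=\lambda\cdot\lambda/2+O(\xi^{-2})$. The same decomposition gives
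$$\frac{\mu}{a-\psi}=\widehat m(\lambda,a)\int_0^\infty E\{e^{\lambda\cdot b(t)-at};\,b(t)=w(t)\}\,dt .$$
The case of real parameters shows that all integrals converge absolutely. By (5.3) for $w$, the last integral differs from $g(1)$ by at most
$$K\int_0^1\sqrt t\,\min\{1,(\xi^2t)^{-d/2}\}\,dt+K\xi^{-d}.$$
This is $O(\xi^{-2})$ for $d=2$ and $O(\xi^{-5/2})$ for $d\ge3$. In both cases it is $O(\delta\mu)$. ∎

The *birth* of a particle is the space-time point at which it switches. An initial $B$-particle is born at its starting point at time 0. The *parent* of a particle is one of the $B$-particles which caused the switch, chosen by a fixed rule. This defines lines of descent.

**Lemma 9.** *Fix an initial particle $a_0$. Consider sequences $a_1,\dots,a_p$ of particles of $\Pi$ with increasing birth times. Declare each index $i$ either linked, in which case $a_{i-1}$ must be the parent of $a_i$, or free, in which case $a_i$ must be born in a prescribed unit cube of $\mathbb R^{d+1}$. Let $F\ge0$ be a function of the increments between successive births at the linked indices. If there are $k$ free indices, the expected sum of $F$ over all such sequences is at most $(KN)^k\int F\,dm^{\otimes(p-k)}$.*

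*Proof.* Apply the Mecke formula, adding pairs $(w_i,z_i)$, $i\le p$, to $\Pi$. On the event in question, the birth of $a_i$ depends neither on $z_i$ nor on the pairs with larger index. So we can integrate in the order $i=p,\dots,1$.

At a linked index the increment is given by the first meeting of $w_i$ with the walk $z_{i-1}$, started at the birth of $a_{i-1}$. Integration over $(w_i,z_{i-1})$ gives $m$. At a free index $w_i$ must visit the prescribed cube, and by (5.2) such paths have mass at most $KN$. ∎

By Lemma 8 there is a $C_2$ with $\int e^{|x|-C_2t}dm\le1/2$. Sum over all lines of descent, using Lemma 9. It follows that a.s. all lines of descent, with births $(x_k,t_k)$, satisfy
$$\sum_{k\le p}|x_k-x_{k-1}|\le C_2t_p+O(1). \tag{5.5}$$
Here $O(1)$ is a finite random variable which does not depend on the line.

Set
$$H=\frac{L+(5d+7)\log L}{\sqrt2},\qquad \sigma=10\log L,\qquad\omega=\frac{\pi}{H+2\sigma},\qquad v=v_+=\sqrt{2(1+\epsilon)-\omega^2}.$$
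Then $v_+$ has the form (5.1). Fix a unit vector $u$, and call $x\cdot u-vt$ the *height* of $(x,t)$. A *climb* is a finite sequence of increments whose successive partial sums have heights in $[0,H]$, except for the last, whose height exceeds $H$. This last height is the *rise* of the climb.

**Lemma 10.** $\displaystyle\sum_{k\ge1}\int_{\text{climbs}}e^{\text{rise}/H}\,dm^{\otimes k}\le KL^{-5d-6}/N.$

*Proof.* Write $S$ for the height of an increment. Lemma 8, with $\lambda=\zeta u$ and $a=\zeta v$ for $\zeta=v+i\omega$ and for $\zeta=v\pm1$, gives
$$\int e^{(v+i\omega)S}dm=\frac{1+O(\delta)}{1+\epsilon},\qquad\int_{|S|>\sigma/2}e^{vS}dm\le KL^{-5}.$$
Let $G(y)=e^{vy}\sin(\omega(y+\sigma))$. On $[-\sigma/2,H+\sigma/2]$ we have $G(y)\ge e^{vy}/L$. Let $\widetilde G(y)$ equal $0$ for $y<0$, $G(y)$ for $0\le y\le H$, and $e^{vy}/L$ for $y>H$. For $0\le y\le H$,
$$\widetilde G(y+S)\le G(y+S)+2e^{v(y+S)}I[|S|>\sigma/2].$$
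Hence
$$\int\widetilde G(y+S)\,dm\le\frac{G(y)}{1+\epsilon}+KL^{-5}e^{vy}\le\widetilde G(y).$$
Iterating from $y=0$, we get $\sum_k\int_{\text{climbs}}e^{v\cdot\text{rise}}dm^{\otimes k}\le L$. Finally $e^{\text{rise}/H}\le e^{1+v(\text{rise}-H)}$ and $vH\ge\sqrt2H-1$. ∎

**Proposition 11.** *Almost surely, for all large $t$, no $B$-particle leaves the ball of radius $(v_++3\epsilon)t$ by time $t$.*

*Proof.* Consider sequences of $J\ge0$ climbs which occur one after another along a line of descent from a given initial particle $a_0$. Let $q_j\in\mathbb Z^{d+1}$ index the unit cube in which the $j$-th climb starts, and $q_0$ the cube of the birth of $a_0$. Give such a sequence the weight
$$\prod_{j\le J}\exp\big(\text{rise}_j/H-L^{-5}|q_j-q_{j-1}|\big).$$
Each climb starts either at the last particle of the preceding one (at $a_0$ for the first climb), or at a new particle, which we treat as free. By Lemmas 9 and 10 the expected total weight is at most
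$$\sum_{J\ge0}\big(KL^{5(d+1)}\cdot N\cdot L^{-5d-6}/N\big)^J\le2 .$$
Thus a.s. the weights are bounded.

Now take a line of descent with heights $S_0,\dots,S_p$. Start the first climb at an index where $S_k$ is minimal. Start each later climb at an index which minimizes $S_k$ from the end of the preceding climb onwards. Stop when no rise above $H$ remains. Each climb starts no higher than the preceding one ended, so
$$S_p\le S_0+H+\sum_j\text{rise}_j .$$
By (5.5), $\sum_j|q_j-q_{j-1}|\le Kt_p+KJ+O(1)$. Also $J\le\sum_j\text{rise}_j/H$. Boundedness of the weights therefore gives
$$S_p\le KHL^{-5}t_p+O(1)\le\epsilon t_p+O(1).$$

Apply this to a fine finite net of directions $u$. It shows that all births satisfy $|x|\le(v_++2\epsilon)t+O(1)$.

The paths which enter the ball of radius $2n$ by time $n$ have mass $O(n^d)$. By (5.2) and the Borel–Cantelli lemma, for large $n$ none of the corresponding particles moves further than $n^{2/3}$ within time $n$ after its birth. The same holds for the initial particles. ∎

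The last argument also shows that a.s. there are at most $n^{d+2}$ $B$-particles at time $2n$, for all large $n$.

## 6. Low density: the inner bound

Let $\eta=\delta^{d+2}$ and $M=N\delta^{C_3}$, where $C_3\ge d+2$ will be fixed in Lemma 13. With $C_4=12(C_3+5)+2$ we now take
$$\omega=\frac{\sqrt2\,\pi}{L-C_4\log L},\qquad v=v_-=\sqrt{2(1-\epsilon)-\omega^2}.$$
Again $v_-$ has the form (5.1).

Define $\varphi\in(0,\pi/2)$ by $v+\omega\cot\varphi=4$. Let $f(y)=e^{4y}$ for $y\le1$. For $y\ge1$ let
$$f(y)=e^{4+v(y-1)}\sin(\omega(y-1)+\varphi)/\sin\varphi$$
up to the first maximum of this expression, and let $f$ be constant after that. The maximum occurs before $1+\pi/\omega$. The function $f$ is $C^1$, with $0\le f'\le4f$ and $|f''|\le Kf$. Moreover,
$$\tfrac12f''-vf'\ge-(1-\epsilon)f\ \text{ a.e.},\qquad\tfrac12f''-vf'\ge2f\ \text{ on }(-\infty,1), \tag{6.1}$$
$$\sup f\le KLe^{\sqrt2\pi/\omega}\le\delta^5M. \tag{6.2}$$

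Fix a target site $x^*$ and put
$$Z_t(r)=\sum_bf\big(r-|b(t)-x^*|\big),$$
where the sum is over all $B$-particles. Once there are at least $M$ of them, let $\rho_t$ be the smallest $r$ with $Z_t(r)=M$. We regard $\rho_t$ as the distance from the front to $x^*$. For $y\ge0$,
$$\text{at most }Me^{4y}\text{ $B$-particles are within distance }\rho_t+y\text{ of }x^*. \tag{6.3}$$
Call $t$ *clean* if every site $x$ with $|x-x^*|\le\rho_t$ satisfies
$$\nu\{(w,z)\in\mathcal H_t:|w(t)-x|\le1\}\le\eta N .$$
This says that few $A$-particles are missing ahead of the front.

**Lemma 12.** *(i) For $y\ge0$, $P\{\rho_{t+\delta}-\rho_t>2L+y\mid\mathcal F_t\}\le e^{-L-y}$.*

*(ii) If $t$ is clean and $\rho_t\ge L^5$, then $P\{\rho_{t+\delta}>\rho_t-v\delta\mid\mathcal F_t\}\le e^{-L}$.*

*Proof.* We condition on $\mathcal F_t$. Let $b_i$ be the $B$-particles at time $t$, and put $x_i=b_i(t)$ and $y_i=\rho_t-|x_i-x^*|$. Thus $\sum_if(y_i)=M$.

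For (i), put $a=2L+y$. Suppose that all particles with $y_i\ge-1$ move at most $a$. Suppose also that, among the others, those which move at most $a-1$ carry at least half of the weight $f(y_i)$. Then $Z_{t+\delta}(\rho_t+a)\ge M$, because each of the latter gains a factor $e^4$. By (6.3), Markov's inequality and (5.2), these suppositions fail with probability at most $(e^4M+2)e^{-a}\le e^{-L-y}$.

We prove (ii) in three steps.

**Step 1: the motion.** Let $F(x,s)=f(\rho_t-vs-|x-x^*|)$ for $0\le s\le\delta$. This function is constant on $\{|x-x^*|\le L^5/2\}$. Let $\mathcal A$ be $\partial_s$ plus the generator of the $B$-walk. Second differences are averages of second derivatives over distances $1/\xi$, and the curvature terms are $O(L^{-5}F)$.

So (6.1) gives $\mathcal AF\ge-(1-\epsilon+KL^{-5})F$ everywhere, and $\mathcal AF\ge F$ where the argument of $f$ is below $1/2$. For $y_i<0$, stop the walk when it has moved by $1/4$, which by (5.2) happens before time $\delta$ with probability $O(\delta^3)$. We obtain
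$$\frac{EF(b_i(t+\delta),\delta)}{f(y_i)}\ge\begin{cases}1-\delta+\epsilon\delta-K\delta L^{-5},&y_i\ge0,\\ 1+\delta/2,&y_i<0.\end{cases} \tag{6.4}$$

**Step 2: new infections.** In this step $i$ runs over the at most $M$ indices with $y_i\ge0$. Let $\mathcal S_i$ be the set of pairs whose $w$ meets $b_i$ during $[t+\delta^2,t+\delta]$. By Lemma 8,
$$E\nu(\mathcal S_i)=R(\delta-\delta^2)\ge\delta-K\delta^2,\qquad E\{\nu(\mathcal S_i)^2\}\le2R(\delta)^2\le18\delta^2 . \tag{6.5}$$
For the second bound we ordered the two meetings and applied the strong Markov property at the first.

Let $p(w)$ be the probability that a given $w$ meets $b_i$ in this interval. Then $\int p^2d\nu$ is the expected mass of the paths which meet two independent copies of $b_i$. At the time of the first of these meetings, (5.3) bounds the point probabilities of the other copy by $K(\xi\delta)^{-d}$. Hence
$$\int p^2d\nu\le2R(\delta)\cdot K(\xi\delta)^{-d}R(\delta)/\mu\le K\delta^{2-d}/N .$$
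By the Cauchy–Schwarz inequality, every set $\mathcal C$ which is independent of $b_i$ and has mass at most $3\eta N$ satisfies
$$E\nu(\mathcal S_i\cap\mathcal C)\le K\delta^2. \tag{6.6}$$

Call a pair *wild* if $w$ moves more than $\delta^{1/3}$ during $[t,t+\delta]$, or if $z$ does so during $[0,\delta]$. We define disjoint sets $\mathcal S'_i$ successively. If $\nu(\mathcal S_i)>1$, or if $b_i$ moves more than $\delta^{1/3}$ during $[t,t+\delta]$, put $\mathcal S_i'=\emptyset$. Otherwise obtain $\mathcal S'_i$ from $\mathcal S_i$ by removing $\mathcal H_t$, the wild pairs and the earlier $\mathcal S'_j$.

The removed pairs lie in the union of three sets:

- the pairs of $\mathcal H_t$ with $|w(t)-x_i|\le1$;
- the wild pairs whose $w$ comes within distance 1 of $x_i$ during $[t,t+\delta]$;
- the earlier $\mathcal S_j'$.

Each of the three has mass at most $\eta N$. This follows from cleanness, from (5.2), and from $M\le\eta N$, respectively.

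Let $\chi_i$ be the indicator of $\{\Pi\cap\mathcal S'_i\ne\emptyset\}$. By Lemma 1(i), (6.5) and (6.6),
$$P\{\chi_i=1\mid b_j,\chi_j,\ j<i\}\ge\delta-K\delta^2. \tag{6.7}$$
If $\chi_i=1$, a particle of $\mathcal S'_i$ has type $A$ at time $t$ and type $B$ at time $t+\delta$, whichever particle infected it first. It is then within $4\delta^{1/3}\le4L^{-4}$ of $x_i$. Different $i$ give different particles.

**Step 3: concentration.** Since $f'\le4f$, we have shown that
$$Z_{t+\delta}(\rho_t-v\delta)\ge\sum_iF(b_i(t+\delta),\delta)+(1-KL^{-4})\sum_{y_i\ge0}f(y_i)\chi_i .$$
The first sum has independent terms. By (6.7) the second dominates a sum of independent terms. By (6.4) the means of these two independent sums add up to at least $M(1+\epsilon\delta/2)$.

All terms are nonnegative, and by (6.2) their second moments add up to at most $K\sum_if(y_i)^2\le K\delta^5M^2$. The exponential bound for the lower tail of such sums shows that either one falls $\epsilon\delta M/4$ below its mean with probability at most $\exp(-\epsilon^2\delta^{-3}/K)$. This proves (ii). ∎

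It remains to show that most times are clean. If many $A$-particles are missing near $x$, then many were infected within a diffusive distance of $x$. A fair share of the resulting $B$-particles should now be ahead of the front, in conflict with (6.3). Thus an unclean time forces a large deviation.

Put $\alpha=1/(20d)$ and $k_j=2^{\alpha j}M/\delta$. Let $I_0=(t-1,t]$ and $I_j=(t-2^j,t-2^{j-1}]$ for $j\ge1$. Let $\mathcal J(t,j,r)$ be the set of pairs which switch during $I_j$ and whose trajectory is within distance $r$ of $x^*$ at time $t$. Define
$$\mathcal E(t,j,r)=\big\{|\Pi\cap\mathcal J(t,j,r)|\le k_j,\ \ \nu(\mathcal J(t,j,r))\ge4k_j\big\}.$$
This event is in $\mathcal F_t$. By (2.1),
$$P\{\mathcal E(t,j,r)\mid\mathcal F_{t-2^j}\}\le e^{-k_j}, \tag{6.8}$$
where there is no conditioning if $t<2^j$.

**Lemma 13.** *The constant $C_3$ can be chosen so that the following holds for large $n$. If $t\le2n$, $\rho_t\ge n^\alpha$ and $t$ is not clean, then $\mathcal E(t,j,r)$ occurs for some $j$ with $2^j\le4n$ and some integer $r\in[\rho_t,\rho_t+L]$.*

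*Proof.* Let $x$ violate cleanness. Put $\eta_j=\eta/(4(j+1)^2)$ and $h_j=(K_1\log(1/\eta_j))^{1/2}$. Since $\sum_j2\eta_j<\eta$, there is a $j$ with $2^j\le4n$ for which the pairs that switch during $I_j$ and have $|w(t)-x|\le1$ have mass more than $2\eta_jN$.

By reversibility and (5.2), for large $K_1$, at most $\eta_jN$ of this mass switches further than $h_j2^{j/2}$ from $x$. Apply (5.3) to $w$ after the switching time. It shows that the pairs which switch during $I_j$ within distance $h_j2^{j/2}$ of $x$ have mass at least
$$\eta_jN2^{jd/2}/K. \tag{6.9}$$

Take $r=\lceil\rho_t+2h_0\rceil$, and note that $h_0=O(\sqrt{\log L})$. If $j=0$, the walk $z$ puts each of these pairs in $\mathcal J(t,0,r)$ with probability at least $1/2$.

If $j\ge1$, the ball of radius $\rho_t$ about $x^*$ contains a ball of radius $s=\min(\rho_t,2^{j/2})/2$ which lies within distance $2^{j/2}$ of $x$. By (5.4), each of these pairs ends in that ball with probability at least $s^d2^{-jd/2}e^{-Kh_j^2}/K$. Here $s^d\ge2^{2\alpha j}/K$, because $\rho_t\ge n^\alpha$, $2^j\le4n$ and $d\ge2$.

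In both cases (6.9) gives
$$\nu(\mathcal J(t,j,r))\ge\eta_j^{K}N2^{2\alpha j}/K\ge\delta^{K_2}N2^{\alpha j},$$
where $K_2$ does not depend on $C_3$. For $C_3\ge K_2+2$ this is at least $4k_j$. On the other hand, (6.3) gives $|\Pi\cap\mathcal J(t,j,r)|\le Me^{8h_0+4}\le k_j$. ∎

From here on $\mu$ is fixed and $n\to\infty$. Let $\ell=\lceil n^\alpha\rceil$. *Grid times* are multiples of $\delta$.

**Lemma 14.** *Fix a grid time $t_0\le2n-\ell$. Outside an event whose probability decays faster than any power of $n$, uniformly in $t_0$ and $x^*$, the following holds whenever $\rho_{t_0}$ is defined and at most $4n$. The upward increments of $\rho$ along the grid in $[t_0,t_0+\ell]$ add up to at most $n^{3\alpha/2}$. Moreover, either $\rho_t<n^\alpha$ at some grid time in this interval, or $\rho_{t_0+\ell}\le\rho_{t_0}-(v-\epsilon)\ell$.*

*Proof.* We discard events of the stated probability as we go. There are $p=\ell/\delta$ steps. Let $\Delta_t=\rho_{t+\delta}-\rho_t$. By Lemma 12(i) and Azuma's inequality, we may assume that all $\Delta_t\le\log^2n$ and that
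$$\sum_t(\Delta_t-2L)^+\le2e^{-L}p. \tag{6.10}$$
This gives the first assertion, and also $\rho_t\le5n$.

Suppose that both alternatives in the second assertion fail. Then $\sum_t|\Delta_t|\le7Lp$. We count the unclean grid times by means of Lemma 13.

For $2^j>\ell^{1/10}$ we have $k_j\ge n^{\alpha^2/10}$. By (6.8) and a union bound, no relevant event $\mathcal E(t,j,r)$ with such a $j$ occurs.

Now let $2^j\le\ell^{1/10}$ and $t\ge t_0+2^j$. The number of $t$ with $|\rho_t-\rho_{t-2^j}|>N4^j$ is at most
$$\frac{2^j}{\delta}\cdot\frac{7Lp}{N4^j}=\frac{7Lp}{2^j\delta N}.$$
Call $t$ *$j$-bad* if $\mathcal E(t,j,r)$ occurs for some integer $r$ with $|r-\rho_{t-2^j}|\le2N4^j$. Given $\mathcal F_{t-2^j}$, this has probability at most $5N4^je^{-k_j}\le2^{-j}/N$. Split the grid into progressions with spacing $2^j$, and apply Azuma's inequality to each. We may then assume that at most $2^{-j}p/N+\ell^{0.9}$ times are $j$-bad.

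Summing over $j$, we find at most $KLp/(\delta N)+o(p)$ unclean times. By Lemma 12(ii), we may also assume that $\Delta_t>-v\delta$ for at most $2e^{-L}p$ clean times. So $\Delta_t\le-v\delta$ for all but $\delta^3p$ steps. With (6.10) this gives
$$\rho_{t_0+\ell}-\rho_{t_0}\le-v\delta p(1-\delta^3)+2L\delta^3p+2e^{-L}p\le-(v-\epsilon)\ell,$$
which is a contradiction. ∎

*Proof of Theorem 3.* Proposition 11 gives the outer bound.

For the inner bound we first note that the number of $B$-particles tends to infinity a.s. Indeed, for an initial particle $b$, the sets $\{w(k)=b(k)\}$ have mass $\mu$, and the intersection of two of them has small mass when their indices are far apart. So their union has infinite mass.

Let $t_0=\lceil\sqrt n\rceil$. By Proposition 11, a.s. for large $n$ we have $\rho_{t_0}\le|x^*|+2t_0$ for every target $x^*$. Apply Lemma 14 to all targets with $|x^*|\le(v-2\epsilon)n$, on the successive intervals of length $\ell$ after $t_0$. It gives
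$$\rho_{t_0+(i+1)\ell}\le\max\big\{\rho_{t_0+i\ell}-(v-\epsilon)\ell,\ 2n^{3\alpha/2}\big\}.$$
Hence a.s., for large $n$, we have $\rho_t\le n^{2\alpha}$ for all these targets and all grid times $t\in[n,n+\sqrt n]$.

There are at most $n^{d+2}$ $B$-particles at these times. Those further than $2n^{2\alpha}$ from $x^*$ therefore contribute less than 1 to $Z_t(\rho_t)=M$. It follows that
$$\text{at each such time, each such }x^*\text{ has a $B$-particle within distance }2n^{2\alpha}. \tag{6.11}$$

Finally put $s_i=n+i\lceil n^{4\alpha}\rceil$ for $0\le i\le n^{1/4}$. Let $w$ be any fixed path. Suppose that at time $s_i$ there is a $B$-particle within $2n^{2\alpha}$ of $w(s_{i+1})$. By (5.4), it meets $w$ at time $s_{i+1}$ with conditional probability at least $n^{-1/8}$. So the probability that such a particle exists for every $i$, and yet $w$ meets no $B$-particle by time $n+\sqrt n$, is at most $\exp(-n^{1/8}/2)$.

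Apply this to constant paths. Together with (6.11) it shows that a.s., for large $n$, all sites with $|x|\le(v-2\epsilon)n$ are visited by time $n+\sqrt n$.

Next integrate it over the paths which stay in this ball during $[n,n+\sqrt n]$, whose mass is $O(n^d)$. By Lemma 1(i), a.s. for large $n$ no particle with such a path still has type $A$ at time $n+\sqrt n$. By (5.2), a.s. for large $n$ these paths include every path of $\Pi$ which is within $(v-3\epsilon)t$ of the origin at some time $t\in[n+\sqrt n,\,n+\sqrt n+2]$.

Since $v_--3\epsilon$ and $v_++3\epsilon$ have the form (5.1), a return to the original units completes the proof. ∎
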